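\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Failure of Dynamic Optimality on Graph Associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that dynamic optimality fails on graph associahedra.
An online algorithm maintains an elimination tree of a graph, and pays for each rotation and for the depth of each requested vertex.
On complete graphs this is the list update problem, which has a constant competitive ratio.
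On paths it is the binary search tree problem, where the dynamic optimality conjecture of Sleator and Tarjan predicts a constant ratio.
We show that on the square grid with $n$ vertices every online algorithm, even a randomized one with unlimited computing power, has ratio $\Omega(\log\log n)$.
We also give a randomized $O(\log\log n)$-competitive algorithm for grids whose side is a power of two, so the bound is tight.
Thus the common generalization of the two classical problems has a negative answer, already for planar graphs of maximum degree four.
As a second result, we prove that the diameter of a graph associahedron is NP-hard to approximate within some constant factor larger than one.
\end{abstract}

\section{Introduction}

Every connected graph $G=(V,E)$ has a \emph{graph associahedron}, a polytope due to Carr and Devadoss~\cite{CD} whose vertices are the elimination trees of $G$.
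To build an \emph{elimination tree}, choose a root $v\in V$ and hang below it an elimination tree of each component of $G-v$.
The vertex set of the subtree rooted at $u$ is the \emph{tube} of $u$, and the \emph{depth} of $u$ is its number of proper ancestors.

The edges of the polytope are the \emph{swaps}, also called rotations.
Let $v$ be a child of $u$, and let $U$ be the tube of $u$.
The swap of $u$ and $v$ makes $v$ the root of $U$, and makes $u$ the root of its component of $G[U]-v$.
This component replaces the old tube of $v$, and all other tubes survive as sets.

When $G$ is a path, elimination trees are binary search trees.
Two questions about their rotations go back to the 1980s.
The first is whether a shortest sequence of rotations between two given trees can be found efficiently.
Ito, Kakimura, Kamiyama, Kobayashi, Maezawa, Nozaki, and Okamoto~\cite{Ito} proved NP-hardness for general graph associahedra, and Dorfer~\cite{Dorfer} later proved it for paths.
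The second is whether a nearly optimal sequence of rotations for a stream of searches can be found online.
This is the problem of \emph{dynamic optimality}~\cite{STsplay}, which we study for general graphs.

\begin{center}
\begin{tabular}{p{0.9\textwidth}}
\hline
\textsc{Online Search on Graph Associahedra}\\
\hline
Input: A connected graph $G$, an initial elimination tree, and requests $x_1,\dots,x_m\in V$, revealed one at a time\\
Task: After seeing $x_t$, perform any number of swaps at unit cost, and then serve $x_t$ at cost $1+\dep(x_t)$\\
\hline
\end{tabular}
\end{center}

Let $\OPT$ be the minimum total cost when all requests are known in advance.
A randomized online algorithm is \emph{$c$-competitive} on $G$ if, for every fixed request sequence, its expected cost is at most $c\cdot\OPT$ plus a term that depends only on $G$.

For complete graphs, elimination trees are lists and the problem is list update with paid exchanges.
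Here the move-to-front rule is $O(1)$-competitive~\cite{STlist}.
For paths, splay trees are conjectured to be $O(1)$-competitive~\cite{STsplay}, and Berendsohn and Kozma~\cite{BK} extended splaying and its conjectured optimality to all trees $G$.
A constant ratio is therefore known for the densest graphs and expected for the sparsest ones.
One may hope that it holds for all graphs, for a reason that would also settle the case of paths.
Our main result rules this out.

\begin{theorem}\label{thm:lower}
Every randomized online algorithm has competitive ratio $\Omega(\log\log N)$ on the $N\times N$ grid.
\end{theorem}

The theorem needs no complexity assumption.
To our knowledge, it is the first unbounded lower bound for this problem on any family of graphs.
It is also tight.

\begin{theorem}\label{thm:upper}
If $N$ is a power of two, there is a randomized $O(\log\log N)$-competitive online algorithm on the $N\times N$ grid.
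\end{theorem}

Both theorems also hold in the usual pointer model, in which an algorithm must walk to an edge before swapping it (see Section~\ref{sec:prelim}).
They do not decide the conjecture for paths or for trees.

Request sequences can also be encoded in a single pair of elimination trees.
We use this to study the diameter $\diam(G)$ of the associahedron of $G$, that is, the largest swap distance between two elimination trees.
Ito et al.~\cite{Ito} pointed out that its complexity had not been studied.

\begin{theorem}\label{thm:diam}
There is an $\varepsilon>0$ such that, given $G$, it is NP-hard to approximate $\diam(G)$ within a factor of $1+\varepsilon$.
\end{theorem}

A graph associahedron is the base polytope of a polymatroid whose rank function can be evaluated in polynomial time~\cite{Ito}.
Hence the diameter of polymatroid base polytopes has no polynomial-time approximation scheme either, unless $\mathrm{P}=\mathrm{NP}$.

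\subsection*{Related Work}

Tango trees are $O(\log\log n)$-competitive on the path with $n$ vertices~\cite{Tango}.
Bose, Cardinal, Iacono, Koumoutsos, and Langerman~\cite{Bose} introduced online search on general trees and obtained the same ratio there.
For paths, Chmel et al.~\cite{Chmel} recently proved a ratio of $O(\log\log n\,(\log\log\log n)^2)$ for splay trees, and Lewenstein~\cite{Lew} proved $O(\log\log n)$ for Greedy.
Iacono~\cite{Iacono} describes the present state of the conjecture.

The source of our double logarithm is the parking permit problem of Meyerson~\cite{Meyerson}, whose randomized competitive ratio with $K$ permit types is $\Theta(\log K)$.
Our request distribution adapts his recursive construction with geometric stopping.
Our algorithm uses exponentially distributed thresholds, as in randomized ski rental~\cite{KMMO}, on top of nested dissection~\cite{George}.

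Distances on graph associahedra are fixed-parameter tractable~\cite{Cunha}.
The diameter is known for paths~\cite{STT,Pournin}, and bounds for other graphs appear in~\cite{MP,CPV,Ber}.
The use of extra vertices as requests in our reduction follows Berendsohn~\cite{Ber}.
Black and Steiner~\cite{BS} proved that the diameter of a simple polytope given by inequalities is NP-hard to compute.

\subsection*{Technique Overview}

Deleting few vertices from a grid leaves one giant component.
A vertex of small depth is separated from this component by its ancestors, so a cheap search needs a cut near the root.
We show that an execution can be split into $\Omega(N)$ processes that buy vertices for such cuts, with each swap paying for at most one purchase in one process.
This decomposition bounds the online cost in Theorem~\ref{thm:lower} and the offline cost in Theorem~\ref{thm:upper}.

For Theorem~\ref{thm:lower}, we generate requests by a nearly critical branching process on nested squares.
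In hindsight, some squares receive unusually many requests, and cutting these out saves a factor logarithmic in the number of scales.
An online algorithm cannot make this saving.
At every moment, the expected future requests can be routed to the giant component with constant congestion, so a purchased vertex is useful for only a constant number of them.

For Theorem~\ref{thm:upper}, we keep covers of the recent requests by dyadic squares, one cover for each scale of recency.
A square is chosen at a random moment shortly before it becomes optimal.
The cost avoided by this early choice pays for almost all of the square.

For Theorem~\ref{thm:diam}, we reduce from vertex cover.
Two large cliques make it too expensive to adapt the tree to individual requests.
As a result, most requests have to be swapped with almost an entire vertex cover.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$.
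Two vertices are \emph{comparable} if one is an ancestor of the other.
Adjacent vertices of $G$ are always comparable.
In a swap of a parent $u$ with its child $v$, we say that $v$ \emph{overtakes} $u$.
A \emph{walk} is a sequence of swaps, and the reverse of a walk is again a walk.
The definitions give the following facts.
\begin{enumerate}
\item[(F1)] If a connected set containing $u$ lies in the tube of $u$, it stays there until one of its vertices overtakes $u$.
\item[(F2)] If the tube of $u$ contains a neighbor of $v\ne u$, then $u$ and $v$ are comparable.
While they remain comparable, their order changes only when they are swapped with each other.
\end{enumerate}

A linear order of $V$ defines an elimination tree, by always taking the first vertex of a component as its root.
Every elimination tree arises in this way.
In this tree, $u$ is an ancestor of $v$ if and only if $u$ is the earliest vertex on some $u$--$v$ path of $G$.

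To \emph{lift} $v$ is to move it to the front of the order by adjacent transpositions.
Each transposition either preserves the tree or swaps $v$ with its parent.
So lifting $v$ takes $\dep(v)$ swaps.
By the path criterion, it increases every other depth by at most one.

\begin{lemma}\label{lem:lift}
Let $T$ and $T'$ be elimination trees of $G$.
\begin{enumerate}
\item[(i)] If they are defined by orders that agree on $V\setminus U$, their distance is at most
$\sum_{v\in U}(\dep_T(v)+\dep_{T'}(v)+2|U|)$.
\item[(ii)] Their distance is at most $\sum_{v\in V}\dep_{T'}(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), lift the vertices of $U$ in the same sequence in both trees. The results coincide.
For (ii), lift the root of $T'$ in $T$, using at most $|V|-1$ swaps, and recurse in the subtrees.
The total is at most the number of ancestor--descendant pairs of $T'$.
\end{proof}

In the pointer model, a pointer starts at the root for each request and must visit the requested vertex.
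Each request, each move along a tree edge, and each swap at the pointer costs one.
An algorithm in that model gives one in ours at no more than twice the cost.
Conversely, the strategies constructed in Sections~\ref{sec:lower} and~\ref{sec:upper} use only lifts and reversed lifts, which a pointer can perform with constant overhead.
Thus Theorems~\ref{thm:lower} and~\ref{thm:upper} transfer to the pointer model.

In Sections~\ref{sec:tool}--\ref{sec:upper}, $G$ is the $N\times N$ grid and $N\ge 8$.
The \emph{boundary} of a square subgrid consists of its first and last rows and columns.
If $|Z|<N/2$, then some column and more than half of the rows avoid $Z$.
All these rows lie in one component of $G-Z$, which we denote by $\Gamma(Z)$.
It has more than $N^2/2$ vertices, and $\Gamma(Z')\subseteq\Gamma(Z)$ whenever $Z\subseteq Z'$ and $|Z'|<N/2$.

\section{Useful Tool: Decomposing a Walk into Cuts}\label{sec:tool}

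Put $h=\lfloor N/4\rfloor$.
The rank used in the next proof is modeled on the rank function of a tangle~\cite{RS}.

\begin{lemma}\label{lem:track}
One can assign a set $W_j(T)$ of $j$ vertices to each elimination tree $T$ and each $j\in[h]$, and at most one label $(j,v)\in[h]\times V$ to each swap $T\to T'$, so that the following holds.
Consider a walk starting at $T$, and let $Z$ consist of $W_j(T)$ and all vertices $v$ for which a swap of the walk has label $(j,v)$.
If $|Z|<N/2$, then every vertex that has depth less than $j$ at some point of the walk lies outside $\Gamma(Z)$.
\end{lemma}
\begin{proof}
Call a vertex set \emph{large} if it has more than $N^2/2$ elements.
For a large set $C$, define
\[
\rk(C)=\min\{|Y| : |Y|<N/2,\ \Gamma(Y)\subseteq C\},
\]
with $\min\emptyset=\infty$.
The large tubes of $T$ form a chain $V=C_0\supset C_1\supset\cdots$, where the root $v_i$ of $C_i$ has depth $i$.
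Their ranks are nondecreasing, and $\rk(C_0)=0$.
Suppose that $\rk(C_i)\le h$, with minimizer $Y$.
Then $\Gamma(Y\cup\{v_i\})$ is a large connected subset of $C_i\setminus\{v_i\}$.
Hence $C_{i+1}$ exists and $\rk(C_{i+1})\le\rk(C_i)+1$.

Let $D_j(T)$ be the first tube in the chain with rank at least $j$.
By the above, it exists, its rank is exactly $j$, and all its vertices have depth at least $j$.
Let $W_j(T)$ be a minimizer for its rank.
If a swap $T\to T'$ destroys the tube $D_j(T)$, give it the label $(j,v)$, where $v$ is the root of that tube.
A swap destroys only one tube, and the tubes $D_j(T)$ have distinct ranks.
So a swap gets at most one label.

Fix $j$, and let $Y$ consist of the initial set $W_j$ and the vertices $v$ of the labels $(j,v)$ seen so far.
We show that $\Gamma(Y)\subseteq D_j$ throughout the walk, which proves the lemma because $Y\subseteq Z$.
This holds at the start.
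If a swap $T\to T'$ preserves $D_j(T)$, then $D_j(T')\supseteq D_j(T)$.
Otherwise the swap has a label $(j,v)$.
The next large tube of $T$ then survives, has rank at least $j$, and contains $\Gamma(Y\cup\{v\})$.
That tube is contained in $D_j(T')$.
\end{proof}

For a portion of an execution, let $\alpha_j$ be the number of requests served at depth at least $j$, and let $\beta_j$ be the number of swaps with a label $(j,\cdot)$.
The cost of this portion is at least
\begin{equation}\label{eq:cost}
\sum_{j\in[h]}(\alpha_j+\beta_j).
\end{equation}

\section{The Lower Bound (Proof of Theorem~\ref{thm:lower})}\label{sec:lower}

\subsection{Construction}

Set
\[
d=\lfloor\ln\ln N\rfloor,\qquad K=\lceil e^{d/3}\rceil,\qquad s_k=(2d)^k,\qquad s=s_K.
\]
Since $s=N^{o(1)}$, we may assume that $d\ge10$ and $s^3\le N$.

A \emph{$0$-box} is a single vertex.
For $k\ge1$, a \emph{$k$-box} is a square of side $s_k$, divided into a $2d\times 2d$ array of cells of side $s_{k-1}$.
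Cell rows and cell columns are numbered from $1$.
The \emph{children} of the box are the $d^2$ cells that lie in an odd cell row and an odd cell column, and they are $(k-1)$-boxes.
Number them $0,\dots,d^2-1$ so that child $i$ lies in cell column $2(i\bmod d)+1$.

To \emph{visit} a $0$-box, request its vertex.
To visit a $k$-box, visit its children in order, stopping after each with probability $1/(2d)$, and in any case after the last.
All choices are independent.
The number $Y$ of visited children satisfies $\Pr[Y>i]=(1-\frac1{2d})^i$ for $0\le i<d^2$, so
\[
2d(1-e^{-d/2})\le\E Y\le 2d.
\]
A visit to a $k$-box therefore makes at most $s_k$ requests in expectation.

Fix $\lfloor N/s\rfloor$ $K$-boxes that occupy pairwise disjoint sets of rows.
A \emph{round} chooses one of them uniformly at random and visits it.
Its number $M$ of requests satisfies $M\le s^2$ and
\begin{equation}\label{eq:M}
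s\ge\E M\ge s(1-Ke^{-d/2})\ge s/2.
\end{equation}

\begin{proposition}\label{prop:round}
For a sequence of independent rounds, there is an offline strategy with expected cost $O(Ns/d)$ per round, apart from an initial cost depending only on $N$.
Every online algorithm has expected cost $\Omega(Ns)$ per round.
\end{proposition}

Averaging the definition of $c$-competitiveness over these sequences and letting the number of rounds grow gives $c=\Omega(d)$.
So the proposition implies Theorem~\ref{thm:lower}.

\subsection{Proof of Proposition~\ref{prop:round}}

\subsubsection*{The offline cost}

For a visit to a $k$-box, let $y_k$ be the least total side length of a family of boxes in its hierarchy that covers all requests.
Put $\mu_k=\E y_k/s_k$.

\begin{claim}\label{clm:mu}
$\mu_K<8/d$.
\end{claim}
\begin{proof}
We have $\mu_0=1$.
We may cover with the box itself, or treat its visited children separately.
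Jensen's inequality, applied conditionally on $Y$, gives
\[
\mu_k\le\E\min\Bigl\{1,\frac{Y\mu_{k-1}}{2d}\Bigr\}\le\mu_{k-1}.
\]
Suppose that $\mu_{k-1}\ge8/d$.
When $Y\ge d^2/2$, the second term of the minimum is at least $2$.
Therefore
\[
\mu_k\le\mu_{k-1}-\Pr[Y\ge d^2/2]
\le\mu_{k-1}-\Bigl(1-\frac1{2d}\Bigr)^{d^2/2}
\le\mu_{k-1}-e^{-d/3}.
\]
If $\mu_K\ge8/d$, this applies to every $k\in[K]$ and gives $\mu_K\le0$, a contradiction.
\end{proof}

Deleting a middle row and a middle column and recursing gives an elimination tree in which all depths are at most $4N$.
The offline strategy returns to this tree between rounds.
In a round, it takes an optimal cover and lifts the set $U$ of boundary vertices of its boxes.
Since $|U|\le\min\{4y_K,s^2\}$, this costs at most $|U|(4N+s^2)\le20Ny_K$.

Now every request lies in $U$, or in a component of $G-U$ contained in a box of the cover.
All its ancestors therefore lie in the chosen $K$-box, and serving it costs at most $s^2$.
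After the round, the lifts are reversed.
By Claim~\ref{clm:mu}, the expected cost is at most $320Ns/d+s^3=O(Ns/d)$.

\subsubsection*{The online cost}

We first give every possible request $x$ a random \emph{route}.
Let $\{x\}=Q_0\subset Q_1\subset\dots\subset Q_K$ be the boxes containing $x$, and put $p_0=x$.
For each $k\ge1$, independently choose one of the $s_k/2$ rows that lie in the even cell rows of $Q_k$, uniformly at random.
Let $p_k$ be the rightmost vertex of $Q_k$ in that row.

Join $p_{k-1}$ to $p_k$ by three segments.
If $p_{k-1}$ is in the $i$th row of $Q_{k-1}$, where $i\in[s_{k-1}]$, walk $i$ steps to the right, then vertically to the row of $p_k$, and then right to $p_k$.
Apart from $p_{k-1}$, this link lies in $Q_k$ and outside all children of $Q_k$.
The route of $x$ consists of the $K$ links and the entire grid row through $p_K$.

Let $\pi(x,z)$ be the probability that the route of $x$ contains $z$.
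A route is connected and contains both $x$ and a full row.
Hence, for $|Z|<N/2$,
\begin{equation}\label{eq:hit}
x\notin\Gamma(Z)\quad\Longrightarrow\quad\sum_{z\in Z}\pi(x,z)\ge1.
\end{equation}

\begin{claim}\label{clm:load}
Let $x_1,\dots,x_M$ be the requests of a round.
For every vertex $z$ and every possible prefix $x_1,\dots,x_t$ with $t\ge1$,
\[
\E\Bigl[\,\sum_{t'=t}^{M}\pi(x_{t'},z)\Bigm| x_1,\dots,x_t\Bigr]\le24.
\]
\end{claim}
\begin{proof}
Call $x_t,\dots,x_M$ the \emph{remaining} requests.
The stopping decisions after $x_t$ are independent of the prefix.
In each box containing $x_t$, the expected number of further children visited is at most $2d$.
A $k$-box containing $x_t$ therefore has at most $1+s_1+\dots+s_k\le2s_k$ remaining requests in expectation.
Any other $k$-box has at most $s_k$.

Next consider one cell column of a $k$-box.
The child containing $x_t$, if it is in this column, contributes at most $2s_{k-1}$.
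The children in the column have numbers spaced $d$ apart, so the expected number whose visits have yet to begin is at most
$\sum_{i\ge0}(1-\frac1{2d})^{di}\le(1-e^{-1/2})^{-1}<3$.
Thus the column has at most $5s_{k-1}$ remaining requests in expectation.

If $z$ is outside the chosen $K$-box, then $\pi(x,z)\le2/s$ for every request $x$, and the expected sum is at most $4$.
If $z$ is a $0$-box of the chosen $K$-box, it lies only on its own route, and the sum is at most $1$.

Otherwise, let $Q$ be the smallest box containing $z$, of level $k\ge1$.
Only routes of requests in $Q$ can contain $z$, and only in their $k$th link or, for $k=K$, in their final row.
To use $z$ in the third segment or the final row, $p_k$ must be in the row of $z$.
This has probability at most $2/s_k$.
To use $z$ in one of the first two segments, the request must be in the cell column immediately left of that of $z$.
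For each of these segments, $z$ then determines the row of $p_{k-1}$, so together they have probability at most $4/s_{k-1}$.
The expected sum is at most $2s_k\cdot2/s_k+5s_{k-1}\cdot4/s_{k-1}=24$.
\end{proof}

Fix the random bits of the online algorithm and all earlier rounds.
This fixes the tree $T$ at the start of the present round.
Fix $j\le N/200$, and count $\alpha_j$ and $\beta_j$ within the round.
Let $Z_t$ consist of $W_j(T)$ and the vertices $v$ of all labels $(j,v)$ that occur in the round before $x_t$ is served.
We claim that
\begin{equation}\label{eq:count}
M\le\alpha_j+\beta_j+\sum_{t=1}^M\sum_{z\in Z_t}\pi(x_t,z).
\end{equation}
If $\beta_j\ge N/4$, this follows from $M\le s^2\le N/4$.
Otherwise $|Z_t|<N/2$.
By Lemma~\ref{lem:track} and~\eqref{eq:hit}, each request served at depth less than $j$ then contributes at least one to the double sum.

A vertex of $W_j(T)$ contributes to the double sum only if its row meets the chosen $K$-box, which has probability at most $2s/N$.
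By Claim~\ref{clm:load}, these vertices contribute at most $48js/N\le s/4$ in expectation.
A swap made for $x_t$ is determined by $x_1,\dots,x_t$, together with its label.
By Claim~\ref{clm:load} again, the label vertices contribute at most $24\,\E\beta_j$.
Now~\eqref{eq:M} and~\eqref{eq:count} give
\[
s/2\le\E\alpha_j+25\,\E\beta_j+s/4,
\]
so $\E[\alpha_j+\beta_j]\ge s/100$.
By~\eqref{eq:cost}, the expected cost of the round is at least $\lfloor N/200\rfloor s/100$.
This proves Proposition~\ref{prop:round}.

\section{A Matching Algorithm (Proof of Theorem~\ref{thm:upper})}\label{sec:upper}

Let $N=2^L$ and $\lambda=\lceil2\log_2L\rceil$.
The \emph{dyadic squares} are obtained by repeatedly dividing $V$ into four equal children, down to single vertices.
In this section, all squares are dyadic.
The \emph{weight} $c(S)$ of a square is its side length, and the weight of a family is the sum of the weights of its members.
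For $X\subseteq V$, let $f(X)$ be the least weight of a family of squares covering $X$.
Adding one vertex to $X$ increases $f(X)$ by zero or one.

\begin{lemma}\label{lem:cover}
If $|Z|<N/2$, then $f(V\setminus\Gamma(Z))\le2|Z|$.
\end{lemma}
\begin{proof}
Call $S$ \emph{heavy} if $|Z\cap S|\ge c(S)/2$.
The maximal heavy squares are disjoint and have weight at most $2|Z|$.
We show that a vertex $x$ in no heavy square belongs to $\Gamma(Z)$.

Every square $S\ni x$ has a row and a column avoiding $Z$.
So its rows that avoid $Z$ lie in one component $C_S$ of $G-Z$.
If $S'\ni x$ is a child of $S$, one of the $c(S)/2$ rows of $S$ that meet $S'$ avoids $Z$, whence $C_{S'}=C_S$.
It follows that $x\in C_{\{x\}}=C_V=\Gamma(Z)$.
\end{proof}

\subsection{Random Covers}

Write $f_S(X)=f(X\cap S)$.
If $c(S)\ge2$, let $g_S(X)$ be the sum of $f_{S'}(X)$ over the children $S'$ of $S$.
For a single vertex $S$, put $g_S=f_S$.
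In both cases $f_S=\min\{c(S),g_S\}$.

Once and for all, choose independent integer thresholds $\theta_S$.
For a single vertex, $\theta_S=1$.
For $c=c(S)\ge2$, let $\theta_S$ take values in $\{c/2,\dots,c\}$, with
\[
\Pr[\theta_S\le i]=\rho^{\,c-i}\quad(c/2\le i\le c),\qquad\text{where }\rho=\frac{c}{c+\lambda}.
\]
A square $S$ is \emph{selected} for $X$ if $g_S(X)\ge\theta_S$.
Let $\cH(X)$ be the family of maximal selected squares.
Its members are disjoint and cover $X$.
If $X\subseteq X'$, every member of $\cH(X)$ is contained in a member of $\cH(X')$.

\begin{lemma}\label{lem:random}
The family $\cH(X)$ has weight at most $2f(X)$.
Moreover, if $X$ is built from $\emptyset$ by adding vertices in a fixed order, the squares that ever appear in $\cH$ have expected total weight at most $(\lambda+4)f(X)$.
\end{lemma}
\begin{proof}
An unselected square has $f_S=g_S$, and an unselected single vertex has $f_S=0$.
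Expanding from $V$ gives $f(X)=\sum_{S\in\cH(X)}f_S(X)$.
Each term is at least $\theta_S\ge c(S)/2$, which proves the first statement.

For the second, let $A_S$ be the weight of the squares that are, at some time, maximal among the selected squares contained in $S$.
Put
\[
\lambda_0=\lambda,\qquad \lambda_k=\lambda_{k-1}+2\cdot2^{-\min\{2^k,\lambda\}/2}.
\]
We prove by induction that $\E A_S\le\lambda_kf_S(X)$ whenever $c=c(S)=2^k$.
This is clear for $k=0$.

Let $k\ge1$ and $\mu=f_S(X)$.
The value of $g_S$ grows in unit steps, and no proper subsquare is counted after it reaches $\theta_S$.
The time at which this happens is independent of the thresholds of the proper subsquares.
Applying the induction hypothesis to the children up to that time, we obtain
\[
\E A_S\le\lambda_{k-1}\E\min\{\mu,\theta_S\}+c\Pr[\theta_S\le\mu].
\]
If $\mu<c/2$, the right side equals $\lambda_{k-1}\mu$.
Otherwise,
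\[
\mu-\E\min\{\mu,\theta_S\}=\sum_{i=c/2}^{\mu-1}\rho^{\,c-i}
=\frac c\lambda\bigl(\rho^{\,c-\mu}-\rho^{\,c/2}\bigr).
\]
Since $\lambda_{k-1}\ge\lambda$, this gives
$\E A_S\le\lambda_{k-1}\mu+c\rho^{c/2}\le(\lambda_{k-1}+2\rho^{c/2})\mu$.
The inequality $(1+\lambda/c)^c\ge2^{\min\{c,\lambda\}}$ completes the induction.
Finally,
$\lambda_L\le\lambda+2L\,2^{-\lambda/2}+2\sum_{k\ge1}2^{-2^{k-1}}\le\lambda+4$.
\end{proof}

\subsection{Algorithm}

A \emph{configuration} is a sequence $\cH_0,\dots,\cH_L$ of families of disjoint squares such that $\cH_L=\{V\}$ and, for $i<L$, the family $\cH_i$ has weight at most $2^{i+1}$ and each of its members lies in a member of $\cH_{i+1}$.

The \emph{level} of a vertex is the least $i$ for which it lies on the boundary of a member of $\cH_i$, or $L+1$ if there is no such $i$.
Let $\sigma(v)$ be the side of the largest dyadic square with $v$ on its boundary.
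Order the vertices by increasing level, then by decreasing $\sigma$, and then by a fixed rule.
This order defines the elimination tree of the configuration.

\begin{lemma}\label{lem:config}
A vertex covered by $\cH_i$ has depth at most $48\cdot2^i$.
If two configurations differ only in $\cH_i$, where $i<L$, and the symmetric difference has weight $w$, then their trees are at distance $O(2^iw)$.
\end{lemma}
\begin{proof}
Let $v\in S\in\cH_i$.
At most $16\cdot2^i$ vertices have level at most $i$.
Let $u$ be any other ancestor of $v$, and take a $u$--$v$ path on which $u$ is earliest.
This path avoids the boundary of $S$, so $u$ lies in the interior of $S$.
Every member of a later family that contains $u$ also contains $S$.
Hence $u$ has level $L+1$, and $\sigma(u)=2^k<c(S)$ for some $k$.

All vertices with $\sigma>2^k$ precede $u$.
The path thus stays inside the square of side $2^{k+1}$ containing $v$.
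That square has at most $16\cdot2^k$ vertices with $\sigma=2^k$.
Summing over $k$ gives at most $16c(S)\le32\cdot2^i$ choices for $u$.

For the second statement, let $U$ be the union of the boundaries of the squares in the symmetric difference.
Then $|U|\le4w\le16\cdot2^i$, and the two orders agree outside $U$.
Since $\cH_{i+1}$ covers $U$, its vertices have depth $O(2^i)$ in both trees.
Apply Lemma~\ref{lem:lift}(i).
\end{proof}

The algorithm keeps sets $X_0\subseteq\dots\subseteq X_{L-1}$, initially empty, and the tree of the configuration with $\cH_i=\cH(X_i)$.
Before each request, $f(X_i)<2^i$ for all $i$.
A request $x$ is handled as follows, with the tree updated after each change of a set.
\begin{enumerate}
\item Add $x$ to $X_{L-1},\dots,X_0$, in this order.
\item Serve $x$.
\item Find the largest $i$ with $f(X_i)=2^i$, and empty $X_0,\dots,X_i$, in this order.
\end{enumerate}
The index in the last step exists because $f(X_0)=1$.
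The sets stay nested and always satisfy $f(X_i)\le2^i$.
By Lemma~\ref{lem:random}, they define a configuration at all times.

\subsection{Validity}

An \emph{$i$-epoch} consists of the requests added to $X_i$ until it is emptied or the sequence ends.
It is \emph{full} if $f(X_i)$ reaches $2^i$.
Let $F_i$ be the number of full $i$-epochs.
There are at most $1+\sum_{i'\ge i}F_{i'}$ $i$-epochs, and they do not depend on the random thresholds.

Within an $i$-epoch, a square enters and leaves $\cH_i$ at most once.
By Lemmas~\ref{lem:random} and~\ref{lem:config}, the changes of $\cH_i$ in that epoch have expected cost $O(\lambda4^i)$.
Serving a request costs $O(1)$, since $\cH_0$ covers it.
Apart from the move to the first configuration, the expected cost for $m$ requests is therefore
\begin{equation}\label{eq:alg}
O\Bigl(m+\lambda N^2+\lambda\sum_{i<L}4^iF_i\Bigr).
\end{equation}

Now consider an optimal execution during a full $i$-epoch, where $i\ge3$, and let $2^{i-3}<j\le2^{i-2}$.
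We claim that $\alpha_j+\beta_j\ge2^{i-2}$ for this portion of the execution.
We may assume that $\beta_j<2^{i-2}$.
The set $Z$ of Lemma~\ref{lem:track} then has size at most $j+\beta_j<N/2$, and all but $\alpha_j$ of the requests lie outside $\Gamma(Z)$.
Lemma~\ref{lem:cover} gives
\[
2^i\le\alpha_j+2(j+\beta_j)\le2(\alpha_j+\beta_j)+2^{i-1},
\]
which proves the claim.

Different $i$-epochs are disjoint in time, and different values of $i$ use disjoint ranges of $j$.
By~\eqref{eq:cost}, $\OPT\ge\frac1{32}\sum_{i\ge3}4^iF_i$.
Also, $F_i\le m\le\OPT$ for every $i$.
Thus~\eqref{eq:alg} is $O(\lambda(\OPT+N^2))$.
Since $\lambda=O(\log\log N)$, Theorem~\ref{thm:upper} follows.

\section{Hardness of the Diameter (Proof of Theorem~\ref{thm:diam})}

\subsection{Reduction}

There is a $\delta>0$ for which the following problem is NP-hard~\cite{AK,CC}: given a cubic graph $H$ with $n$ vertices and an integer $k\le n$, distinguish $\tau\le k$ from $\tau\ge k+\delta n$, where $\tau$ is the minimum size of a vertex cover.
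Components isomorphic to $K_4$ can be removed, with $k$ adjusted.
By the algorithmic form of Brooks' theorem~\cite{Lovasz}, we can then partition $V(H)$ into independent sets $V_1\ne\emptyset$, $V_2$, and $V_3$ in polynomial time.

Fix an integer $a\ge\max\{100,20/\delta\}$.
By taking $a$ copies of $H$, we may assume that $a$ divides $n$.
Set
\[
\varphi=n/a,\quad p_1=a^7n,\quad p_2=a^{42}n,\quad q=a^{86}n,\quad g_1=a,\quad g_2=a^8.
\]
To obtain $G$, add to $H$ cliques $P_i$ of size $p_i$ and independent sets $M_i$ of size $q/g_i$, for $i=1,2$, and an independent set $R$ of size $q$.
Then add all edges between the following pairs of sets:
\[
(P_1,\ P_2\cup V_2\cup V_3\cup M_2),\qquad(P_2,\ V_3\cup R),\qquad(M_1,V_1),\qquad(M_2,V_2).
\]
We call $V(H)\cup P_1\cup P_2$ the \emph{core}.
It is connected, and every other vertex has a neighbor in it.
Put $w=\tau+p_1+p_2$ and $\eta=q\varphi=ap_2^2$.

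\begin{proposition}\label{prop:diam}
$2qw-10\eta\le\diam(G)\le2qw+8\eta$.
\end{proposition}

Since $2q\delta n\ge40\eta$, the bounds for the two cases of the vertex cover problem are at least $22\eta$ apart.
The upper bound in the case $\tau\le k$ is at most $8qp_2=8a^{43}\eta$.
Hence Proposition~\ref{prop:diam} implies Theorem~\ref{thm:diam}.

\subsection{Proof of Proposition~\ref{prop:diam}}

\subsubsection*{The upper bound}

Let $Z$ be a minimum vertex cover of $H$.
Define a tree $S$ by an order that lists $Z$, $P_1$, $P_2$, $V(H)\setminus Z$, and then the remaining vertices.
Each vertex of $R$ has depth at most $w$.
Deleting $Z$ separates $(V_1\setminus Z)\cup M_1$ from the rest, and deleting $P_1$ then separates $(V_2\setminus Z)\cup M_2$.
So the depths in $M_1$ are at most $n$, and those in $M_2$ are at most $n+p_1$.
The core has at most $3p_2$ vertices.
The sum of all depths is therefore at most
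\[
qw+nq/g_1+2p_1q/g_2+9p_2^2\le qw+4\eta.
\]
By Lemma~\ref{lem:lift}(ii), every tree is within this distance of $S$.

\subsubsection*{The lower bound}

List the vertices of $R$, and insert a vertex of $M_i$ after every $g_i$th of them, for $i=1,2$.
Define $T$ by this list followed by the core, and $T'$ by the reversed list followed by the core.
In both trees, the list forms a path above the core.
For any given number, at most $g_i$ vertices of $R$ have exactly that many ancestors in $M_i$.

Fix a shortest walk from $T$ to $T'$.
Its length $\ell$ is at most $2qw+8\eta\le8qp_2$.
Suppose that some vertex of $P_2$ never overtakes $r\in R$.
By (F1) and (F2), $r$ is then swapped with every other vertex of $R$.
There are at most $2\ell/(q-1)\le32p_2$ such vertices $r$.
Let $R^*$ be the rest of $R$.
Then
\begin{equation}\label{eq:star}
|R^*|w\ge qw-\eta.
\end{equation}

For $r\in R^*$, consider the first moment by which every vertex of $P_2$ has overtaken $r$, and let $v_r\in P_2$ be the vertex that does so at that moment.
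Let $A(r)\supseteq P_2$ be the set of core vertices that have overtaken $r$ by then.
Every vertex of $P_2$ is adjacent to $r$ and ends below it, so we can define $A'(r)$ in the same way for the reversed walk.
The two sets count swaps in opposite directions.
If $X$ is the number of swaps that are not between $R$ and the core, then
\begin{equation}\label{eq:budget}
X+\sum_{r\in R^*}\bigl(|A(r)|+|A'(r)|\bigr)\le\ell\le2|R^*|w+10\eta.
\end{equation}

Let $\cQ_1$ consist of the edges of $H$ that meet $V_1$.
Let $\cQ_2$ consist of the other edges of $H$ and the singletons of $P_1$.
Every $Q\in\cQ_i$ contains a vertex adjacent to all of $M_i$, and $Q\cup\{b\}$ is connected for every $b\in P_i$.
Call $r\in R^*$ \emph{$i$-deficient} if $|A(r)\cap P_i|\ge p_i/2$ and there is no set $F$ of at most $\varphi$ vertices such that $A(r)\cup F$ meets every member of $\cQ_i$.
Let $\Delta_i$ be the set of $i$-deficient vertices.

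\begin{claim}\label{clm:deficient}
For every $D\ge\varphi$,
\[
|\Delta_i|\le\frac XD+10g_iD\Bigl(1+\frac{2X}{\varphi p_i}\Bigr).
\]
\end{claim}
\begin{proof}
At most $X/D$ vertices of $R$ take part in more than $D$ swaps with $M_i$.
We count the other vertices of $\Delta_i$.
For each $b\in P_i$, divide the walk into \emph{periods}, each with at most $\varphi$ swaps between $b$ and vertices outside $R$.
Over all $b\in P_i$, at most $p_i+2X/\varphi$ periods are needed.

Let $r$ be a vertex being counted, and let $b\in A(r)\cap P_i$.
Assign $(r,b)$ to the period of $b$ in which $b$ first overtakes $r$.
Let $F$ be the set of vertices outside $R$ that are swapped with $b$ in this period.
Since $r$ is $i$-deficient, some $Q\in\cQ_i$ avoids $A(r)\cup F$.

By (F1), the connected set $Q\cup\{b,v_r,r\}$ lies in the tube of $r$ until $b$ first overtakes $r$.
By (F2), the number of ancestors of $r$ in $M_i$ changes by at most $D$ up to that swap.
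After the swap, $b$ has these same ancestors in $M_i$, and its tube contains $Q\cup\{b\}$.
Applying (F1) forward and backward shows that the tube of $b$ contains $Q$ throughout the period.
So the number of ancestors of $b$ in $M_i$ varies by at most $\varphi$ during the period.

Thus the number of ancestors of $r$ in $M_i$ in the tree $T$ is within $D+\varphi$ of a number determined by the period.
A period therefore receives at most $g_i(2D+2\varphi+1)\le5g_iD$ pairs.
Each counted vertex $r$ gives at least $p_i/2$ pairs, and the claim follows.
\end{proof}

Since $P_2\subseteq A(r)\cap A'(r)$, inequality~\eqref{eq:budget} gives $X\le2q(\tau+p_1)+10\eta\le3qp_1$.
Claim~\ref{clm:deficient} with $i=2$ and $D=a^{16}n$ yields
\[
|\Delta_2|\le3qa^{-9}+10a^{24}n+60qa^{-10}\le5qa^{-9},
\qquad\text{so}\qquad 2p_1|\Delta_2|\le\eta.
\]
For $r\in R^*\setminus\Delta_2$, the set $A(r)$ contains all but at most $\varphi$ vertices of $P_1$.
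Hence $\sum_r|A(r)|\ge|R^*|(p_1+p_2)-2\eta$.
The same argument applies to $A'$.

Now~\eqref{eq:budget} gives the better bound $X\le2q\tau+14\eta\le3qn$.
Claim~\ref{clm:deficient} with $i=1$ and $D=a^2n$ yields
\[
|\Delta_1|\le3qa^{-2}+10a^3n+60qa^{-3}\le5qa^{-2},
\qquad\text{so}\qquad n|\Delta_1|\le\eta.
\]
If $r\in R^*$ is in neither $\Delta_1$ nor $\Delta_2$, adding at most $2\varphi$ vertices to $A(r)$ gives a set that contains $P_1\cup P_2$ and a vertex cover of $H$.
So $|A(r)|\ge w-2\varphi$.
For $r\in\Delta_1\setminus\Delta_2$ we have $|A(r)|\ge w-2\varphi-n$, and for $r\in\Delta_2$ we have $|A(r)|\ge w-2p_1$.
Together with~\eqref{eq:star}, these bounds give
\[
\sum_{r\in R^*}|A(r)|\ge|R^*|w-4\eta\ge qw-5\eta.
\]
The same holds for $A'$, so $\ell\ge2qw-10\eta$ by~\eqref{eq:budget}.
This proves Proposition~\ref{prop:diam}.

\section{Conclusion}

Online search on graph associahedra has no constant competitive ratio, and on square grids whose side is a power of two the best randomized ratio is $\Theta(\log\log N)$.
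A proof of dynamic optimality for binary search trees must therefore use a property that paths do not share with all planar graphs of bounded degree.
Our lower bound relies on separators of many different sizes, so it gives nothing for graphs of bounded treewidth, and the original conjecture remains open.
We also do not know whether a deterministic algorithm can match Theorem~\ref{thm:upper}, or whether the ratio $O(\log\log n)$ can be attained on every graph with $n$ vertices.

\end{document}
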